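\documentclass[12pt, twoside, leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{Theo}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem{Le}{Lemma}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\baselineskip=17pt

\title{On long paths in optimal partitions\\ of the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Melotti and Saias proved that, among the partitions of
  $\{1,2,\dots,N\}$ into as few paths of the divisor graph as
  possible, there is one containing a path of length $N^{1-o(1)}$. We
  give a short proof of their theorem, with a better lower bound, by
  constructing such a path directly.
\end{abstract}

\section{Introduction}

In the \textit{divisor graph}, two distinct positive integers are
adjacent when one of them divides the other. A \textit{path} is a
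finite nonempty sequence of distinct positive integers in which
consecutive terms are adjacent, and its \textit{length} is its number
of terms. Write $F(N)$ for the least number of paths needed to
partition $\{1,2,\dots,N\}$, and call a partition into $F(N)$ paths
\textit{optimal}.

The study of $F$ goes back to Erd\H{o}s and Saias \cite{ES}. Mazet
\cite{Mazet} showed that $F(N)/N$ has a positive limit, and error terms
were obtained by Chadozeau \cite{Chadozeau} and McNew \cite{McNew}. The
paths of an optimal partition thus have bounded length on average.

Some of them can nevertheless be very long. Denote by $L(N)$ the
greatest length of a path that occurs in some optimal partition of
$\{1,2,\dots,N\}$. The longest of all paths of integers $\leq N$ has
length $\asymp N/\log N$ (Theorem~2 of \cite{Saias:dense}), so
$L(N)\ll N/\log N$. In the other direction, Melotti and Saias \cite{MS}
proved that, for some constant $A\geq 0$,
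\begin{equation}
  \label{eq:MS}
  L(N) \geq \frac{N}{(\log N)^A}
  \exp\left[-\frac{(\log \log N)^2}{\log 2}\right]
  \qquad (N\geq 3).
\end{equation}

Their proof, the only one we know of, rests on the structure of optimal
partitions. They show that for many primes $p$ of order
$\sqrt{N\log N}$, the multiples of $p$ carry a copy of an optimal
partition of the integers $\leq N/p$. They rearrange the partitions at
both scales so as to prescribe endpoints, deduce a Buchstab-type
inequality for an auxiliary extremal function, and iterate it.

All of this can be avoided, because certain paths can be seen at a
glance to belong to an optimal partition. For instance, take $N=287$
and the path
\begin{equation}
  \label{eq:example}
  \mathbf{203},\,29,\,\mathbf{145},\,5,\,\mathbf{155},\,31,\,
  \mathbf{217},\,7,\,\mathbf{259},\,37,\,\mathbf{185},\,1,\,
  \mathbf{205},\,41,\,\mathbf{287}.
\end{equation}
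The eight bold terms exceed $N/2$, and their proper divisors are the
seven other terms. Deleting these seven from any optimal partition
creates at most seven additional paths and leaves the bold terms as
singletons. Assembling \eqref{eq:example} then saves seven paths, so
the new partition is optimal too.

We construct long paths of the same kind for every large $N$. This
gives \eqref{eq:MS}, and in fact essentially halves the constant in the
exponential.

\begin{Theo}
  Let $c>1/(2\log 2)$. For all sufficiently large $N$,
  \begin{equation}
    \label{eq:main}
    L(N) \geq N\exp\left[-c(\log\log N)^2\right].
  \end{equation}
  In particular, there is a constant $A\geq0$ for which \eqref{eq:MS}
  holds.
\end{Theo}

The paths are supplied by the next statement. Given an integer
$n\geq 4$, put
\begin{equation}
  \label{eq:nj}
  n_0=n-2,\qquad n_j=n^{2^{j-1}}\quad (j\geq 1).
\end{equation}

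\begin{Prop}
  Let $k\geq 1$, and let $Q_0,\dots,Q_k$ be pairwise disjoint sets of
  primes with $|Q_j|=n_j$. Suppose that all the products
  $q_0q_1\cdots q_k$ with $q_j\in Q_j$ lie in $(N/2,N]$. Then
  \[
    L(N)\geq n^{2^k-1}.
  \]
\end{Prop}

The path \eqref{eq:example} comes from $Q_0=\{5,7\}$ and
$Q_1=\{29,31,37,41\}$. Optimal partitions enter the proof only through
Lemma~\ref{le:1}, which is the count just made. The construction itself
is an induction that involves neither partitions nor the sizes of the
primes. The only outside result we use is the prime number theorem.

Several ingredients come from earlier work. Removing an integer from an
optimal partition in order to join two paths with it is the
``extraction'' of \cite{MS}. Lemma~\ref{le:1} performs all extractions
at once, in the manner of the crown reductions of graph algorithms
\cite{CFJ}. Linking blocks of multiples of a prime by separating
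integers is an idea of Erd\H{o}s, Freud and Hegyv\'ari \cite{EFH}, used
for paths in \cite{Tenenbaum,MS,Saias:5} among others. In
\cite{Saias:5} the separating integers are also ordered so that
consecutive ones fall in different classes. What we add is to take as
separating integers \emph{all} the divisors from the previous stage,
which is what makes Lemma~\ref{le:1} applicable. The cardinalities
\eqref{eq:nj} are chosen so that these divisors exactly fill the gaps
between the blocks.

\section{Notations}

The path with successive terms $a_1,\dots,a_m$ is written
$a_1-\dots-a_m$, and dashes also denote concatenation. A
\emph{singleton} is a path of length $1$. If $\C$ is a path, $p\,\C$ is
the path obtained by multiplying each of its terms by $p$.

For sets of integers $Q_0,\dots,Q_j$, we write $Q_0\cdots Q_j$ for the
set of products $q_0\cdots q_j$ with $q_i\in Q_i$. A \emph{proper}
divisor of $u$ is a positive divisor other than $u$; it may equal $1$.

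\section{Lemmas}

\begin{Le}
  \label{le:1}
  Let $\C=u_0-w_1-u_1-\dots-w_m-u_m$ be a path of integers $\leq N$.
  Suppose that each $u_i$ exceeds $N/2$ and has all its proper divisors
  among $w_1,\dots,w_m$. Then $\C$ belongs to an optimal partition of
  $\{1,2,\dots,N\}$.
\end{Le}

\begin{proof}
  Delete $w_1,\dots,w_m$ from an optimal partition. Each deletion
  increases the number of paths by at most one, so at most $F(N)+m$
  paths remain. No remaining integer is adjacent to any $u_i$, so
  $u_0,\dots,u_m$ are now singletons. Replacing these $m+1$ singletons
  by $\C$ gives a partition of $\{1,2,\dots,N\}$ into at most $F(N)$
  paths.
\end{proof}

\begin{Le}
  \label{le:2}
  There is an absolute constant $Y$ with the following property. Let
  $k\geq1$, and let $y_0,\dots,y_k$ be real numbers with
  \[
    y_0\geq Y,\qquad y_{j+1}\geq 2y_j\quad(0\leq j<k),\qquad
    y_0\cdots y_k\leq N.
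  \]
  Then there are pairwise disjoint sets of primes $Q_0,\dots,Q_k$ such
  that
  \[
    Q_0\cdots Q_k\subset (N/2,N]\qquad\text{and}\qquad
    |Q_j|\geq \frac{y_j}{4k\log y_j}\quad(0\leq j\leq k).
  \]
\end{Le}

\begin{proof}
  Since $1-1/\sqrt2>1/4$, the prime number theorem gives $Y\geq 3$ such
  that $I(y)=(y/\sqrt2,y]$ contains at least $y/(4\log y)$ primes for
  all $y\geq Y$.

  For $j<k$, cut $I(y_j)$ into $k$ intervals whose endpoints are in the
  ratio $2^{1/(2k)}$, and let $Q_j$ consist of the primes in one that
  has the most. Then $Q_0\cdots Q_{k-1}\subset[M/\sqrt2,M]$, where $M$
  is the largest element of this set. Let $Q_k$ consist of the primes
  in $I(N/M)$, so that $Q_0\cdots Q_k\subset(N/2,N]$. As
  $M\leq y_0\cdots y_{k-1}$, we have $N/M\geq y_k$. Hence $Q_k$ is large
  enough, and the intervals $I(y_0),\dots,I(y_{k-1}),I(N/M)$ are
  pairwise disjoint.
\end{proof}

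\section{Proof of the Proposition}

For $0\leq j\leq k$, put
\[
  U_j=Q_0\cdots Q_j,\qquad
  V_j=(Q_0\cup\{1\})\cdots(Q_j\cup\{1\}),\qquad
  W_j=V_j\setminus U_j,
\]
and put $V_{-1}=\{1\}$. Thus $W_j$ is the set of proper divisors of the
elements of $U_j$. Each element of $V_j$ is uniquely of the form $qv$
with $q\in Q_j\cup\{1\}$ and $v\in V_{j-1}$; we call $q$ its
\emph{$j$-colour}. For $1\leq j\leq k$ we have
\begin{equation}
  \label{eq:key}
  W_j=V_{j-1}\sqcup\bigsqcup_{p\in Q_j}pW_{j-1}
  \qquad\text{and}\qquad |V_{j-1}|=n_j-1.
\end{equation}
The first equality sorts $W_j$ by $j$-colour. The second follows from
$|V_0|=n-1$ and $(n_i-1)(n_i+1)=n_{i+1}-1$ for $i\geq1$.

Call \emph{$j$-path} a path that alternates between $U_j$ and $W_j$,
has both endpoints in $U_j$, and contains every element of $W_j$. We
prove the following by induction on $j$.

\begin{quote}
  \itshape If $a,b\in V_j$ have different $j$-colours, there is a
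  $j$-path that starts at a multiple of $a$ and ends at a multiple of
  $b$.
\end{quote}

Since the two colours differ and $|Q_j|\geq2$, there are distinct
primes $p,p'\in Q_j$ and integers $a',b'\in V_{j-1}$ such that
$a\mid pa'$ and $b\mid p'b'$. If $j=0$, the path $p-1-p'$ is as
required.

Let $j\geq1$ and $t=n_j$. List $Q_j$ as $p_1,\dots,p_t$ with $p_1=p$
and $p_t=p'$. By \eqref{eq:key}, $V_{j-1}$ has $t-1$ elements, and they
are shared equally among its $n_{j-1}+1\geq3$ colours. Order these
$(j-1)$-colours so that the first is not that of $a'$ and the last is
not that of $b'$. List $V_{j-1}$ as $v_1,\dots,v_{t-1}$ by running
repeatedly through the colours in this order, and set $v_0=a'$,
$v_t=b'$.

For $1\leq i\leq t$, the integers $v_{i-1}$ and $v_i$ have different
$(j-1)$-colours. So there is a $(j-1)$-path $\C_i$ from a multiple of
$v_{i-1}$ to a multiple of $v_i$. Form the sequence
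\[
  p_1\C_1-v_1-p_2\C_2-v_2-\dots-v_{t-1}-p_t\C_t .
\]
Each of $v_1,\dots,v_{t-1}$ divides the terms on either side of it. No
term is repeated, since the terms of $p_i\C_i$ have $j$-colour $p_i$,
while $v_1,\dots,v_{t-1}$ are distinct and have $j$-colour $1$. By
\eqref{eq:key} and the inclusions $p_iU_{j-1}\subset U_j$, the sequence
is therefore a $j$-path. It starts at a multiple of $pa'$ and ends at a
multiple of $p'b'$, which completes the induction.

In particular a $k$-path exists. As $U_k\subset(N/2,N]$, it belongs to
an optimal partition by Lemma~\ref{le:1}. It contains the subset
$Q_1\cdots Q_k$ of $W_k$, which has $n_1\cdots n_k=n^{2^k-1}$ elements.
\qed

\section{Proof of the Theorem}

Fix $c'$ with $1/(2\log2)<c'<c$. Let $N$ be large, and put
\[
  \lambda=\log\log N,\qquad X=N\exp(-c'\lambda^2).
\]
Let $k\geq 1$ be the largest integer such that $X^{1/2^k}\geq\log N$,
and let $n=\lceil X^{1/2^k}\rceil$. Then
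$\log N\leq n\leq(\log N)^2+1$. Also
$2^k\leq(\log X)/\lambda\leq\log N$, so that $k\leq\lambda/\log2$ and
\begin{equation}
  \label{eq:X}
  X\leq n^{2^k}\leq X\left(1+\frac1{\log N}\right)^{\log N}\leq eX.
\end{equation}

With $n_j$ as in \eqref{eq:nj}, we apply Lemma~\ref{le:2} to
$y_j=2^j\lambda^3n_j$. The conditions $y_0\geq Y$ and
$y_{j+1}\geq2y_j$ are clear. Since $n_0\cdots n_k\leq n^{2^k}$,
\eqref{eq:X} gives
\[
  y_0\cdots y_k\leq 2^{k(k+1)/2}\lambda^{3k+3}eX
  \leq X\exp\left[\frac{\lambda^2}{2\log2}+O(\lambda\log\lambda)\right]
  \leq N.
\]
We have $k\ll\lambda$ and $\log y_j\ll2^j\lambda$, with absolute implied
constants. The sets given by the lemma thus satisfy
\[
  |Q_j|\geq\frac{y_j}{4k\log y_j}\gg\lambda n_j
  \qquad(0\leq j\leq k).
\]
For large $N$ we may therefore discard primes until $|Q_j|=n_j$ for
every $j$. The Proposition and \eqref{eq:X} now yield
\[
  L(N)\geq n^{2^k-1}\geq\frac{X}{(\log N)^2+1}\geq N\exp(-c\lambda^2),
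\]
which is \eqref{eq:main}.

Taking $c=1/\log2$, we obtain $N_0\geq3$ such that the inequality in
\eqref{eq:MS} holds for all $N\geq N_0$ and all $A\geq0$. As
$\log3>1$, we can choose $A$ with $(\log3)^A\geq N_0$. For
$3\leq N<N_0$ the right-hand side of \eqref{eq:MS} is then at most
$1\leq L(N)$, so \eqref{eq:MS} holds for every $N\geq3$.
\qed

\end{document}
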